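\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\eff}{\operatorname{eff}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\TNEXP}{\textsc{2-NExpTime}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Linear equations for unordered data vectors with control states.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding control states with registers to linear equations over data vectors gives the integer reachability problem for data vector addition systems with states. For tokens that carry one unordered data value, this problem was recently shown to be decidable. We prove that it is \TNEXP-complete. The reason is that doubly exponentially many data values always suffice for a run, and are sometimes necessary. For tokens that carry two data values we prove that the problem is undecidable, although the corresponding equations without states are decidable.
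\end{abstract}

\section{Introduction.}

\para{Linear equations with states}
Take a finite directed graph whose edges are labelled with vectors from $\Z^d$. The \emph{integer reachability} problem asks whether some path between two given vertices has a given sum of labels. If there is one vertex, this is solvability of linear equations in $\N$. More vertices cost nothing in complexity: the problem is NP-complete in both cases~\cite{HH14}.

This paper is about the same two problems in the presence of data. Fix a countably infinite set $\D$ of data values, which can be compared only for equality. A \emph{data vector} of arity $k$ assigns a vector from $\Z^d$ to every $k$-element subset of $\D$, and is zero almost everywhere. The $\N$-solvability problem asks whether a target data vector is a sum of renamed copies of given data vectors. It is NP-complete for $k=1$~\cite{HLT17}, and Hofman and R\'o\.zycki showed that it is in \NEXP{} for every fixed~$k$~\cite{HR22}.

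In a \emph{data vector addition system with states} (data VASS), the summands are the effects of consecutive transitions of an automaton that keeps data values in registers. The automaton has infinitely many states, and linear equations cannot say that the transitions used form a connected graph.

\begin{exa}
Consider an automaton with one register. It chooses a data value, then goes round a loop that keeps the register and adds $1$ at the stored value, and then stops. The effect of a run is nonzero on at most one data value.

Now write the usual equations: the effects sum up to the target, and every intermediate state is entered as often as it is left. They have a solution for the target that equals $1$ on two different values $\alpha$ and $\beta$. It consists of a run through the state holding $\alpha$, and of a loop at the state holding $\beta$, which the run never visits.\qed
\end{exa}

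We show that this connectivity requirement changes the complexity, and we determine by how much.

\subsection{Related work and our contribution.}

The closest earlier work is by Guttenberg, Kami\'nski and Lasota~\cite{GKL26}, who proved that integer reachability is decidable for data VASS of arity $1$. We know of no earlier elementary upper bound, and of no lower bound beyond the \textsc{PSpace}-hardness inherited from register automata~\cite{DL09}. Our proofs do not use~\cite{GKL26}. The results are as follows.

\begin{itemize}
\item \emph{In arity $1$ the problem is in \TNEXP.} As in the stateless case~\cite{HLT17}, we bound the number of data values that a solution needs. The new tool is a pumping lemma that extracts a cycle from every long run, even if no state of the run repeats. We combine it with the theorem of Eisenbrand and Shmonin on sparse integer solutions~\cite{ES06}, and with the standard description of a run as a path with attached cycles (see e.g.~\cite{KT10}).

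\item \emph{In arity $1$ the problem is \TNEXP-hard.} The main step is a gadget that uses two registers and three counters per data value to force many data values to be pairwise different. It encodes numbers by points in convex position, an idea that goes back at least to Behrend~\cite{Beh46}. We iterate the gadget by repeated squaring, in the manner of Lipton~\cite{Lip76}.

\item \emph{In arity $2$ the problem is undecidable.} So the decidability result of~\cite{HR22} does not survive the addition of states. A simpler form of the argument gives undecidability in arity $1$ for ordered data, where the stateless problem is decidable~\cite{HL18}.
\end{itemize}

\para{Motivation}
Two of the applications that motivate the equations in~\cite{HR22} naturally involve states.

\textbf{Data nets.} Reachability in Petri nets whose tokens carry pairs of data values is undecidable~\cite{Las16}. For single values it is listed as open in~\cite{GKL26}; see~\cite{KL24} for a decidable variant. Integer reachability over-approximates reachability. It is more precise than the marking equation, because it treats the control part of the system exactly.

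\textbf{Parikh images.} Commutative images of languages of register automata are considerably more complicated than in the finite case~\cite{HJLP21,Dan26}. A basic task is to test whether two such images intersect. We obtain its exact complexity (Corollary~\ref{cor:parikh}).

\para{Outline}
Section~\ref{sec:def} defines the problem and states the results. In Section~\ref{sec:upper} we derive the upper bound from the pumping lemma, which is proved in Section~\ref{sec:pump}. Section~\ref{sec:gadget} presents the gadget, and Section~\ref{sec:lower} uses it for the lower bound. Section~\ref{sec:undec} treats pairs and ordered data, and Section~\ref{sec:concl} concludes.

\section{Linear equations with data and states.}\label{sec:def}

\para{Data vectors}
Let $[\D]^k$ be the set of $k$-element subsets of $\D$. A \emph{data vector} of arity $k$ and dimension $d\ge1$ is a function $[\D]^k\to\Z^d$ with finitely many nonzero values. Data vectors are added pointwise. For $\vv a\in\Z^d$ and $x\in[\D]^k$, we write $\vv a\cdot[x]$ for the data vector that is $\vv a$ at $x$ and zero elsewhere. When $k=1$ we identify $\{\alpha\}$ with $\alpha$.

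\para{Data VASS}
A \emph{data VASS} of arity $k$ and dimension $d$, with $r\ge1$ registers, consists of a finite set $L$ of \emph{locations} and a finite set of \emph{rules} $(\ell,\varphi,E,\ell')$, where:
\begin{itemize}
\item $\ell,\ell'\in L$;
\item the \emph{guard} $\varphi$ is a Boolean combination of equalities between the variables $x_1,\dots,x_r$ (old register values) and $x_1',\dots,x_r'$ (new register values);
\item $E$ is a finite list of pairs $(\vv a,Y)$, where $\vv a\in\Z^d$ and $Y$ is a set of $k$ of these variables.
\end{itemize}
A \emph{state} is an element of $L\times\D^r$. Let $\nu$ be a valuation of the variables that satisfies $\varphi$ and is injective on every $Y$ listed in $E$. The rule and $\nu$ determine a \emph{transition} from $(\ell,\nu(\bar x))$ to $(\ell',\nu(\bar x'))$, whose \emph{effect} is $\sum_{(\vv a,Y)\in E}\vv a\cdot[\nu(Y)]$.

The data values of a transition are those that occur in its two states. Since guards test only equality, we have:
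\begin{itemize}
\item[(R)] if the data values of a transition are renamed injectively, the result is again a transition, with the renamed effect.
\end{itemize}

A \emph{run} $\rho$ is a finite sequence of consecutive transitions. Its length is $|\rho|$, and its effect $\eff(\rho)$ is the sum of the effects of its transitions. A run from a state $p$ to $p$ is a \emph{cycle at $p$}. A run is \emph{over} a set $X\subseteq\D$ if all its data values belong to $X$.

\begin{center}
\fbox{\begin{tabular}{r|p{0.6\textwidth}}
\multicolumn{2}{l}{\textsc{Integer reachability}}\\[1mm]
\textsc{input}: & A data VASS, two states $p,q$, and a data vector $\vv v$ of the same arity and dimension.\\
\textsc{output}: & Is there a run from $p$ to $q$ with effect $\vv v$?
\end{tabular}}
\end{center}

Numbers are written in binary unless stated otherwise. Counters without data can be stored at the value of a register that never changes. The $\N$-solvability problem of~\cite{HR22} corresponds to the case of one location and rules that do not mention the old register values.

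\begin{thm}\label{thm:upper}
In arity $1$, integer reachability is in \TNEXP. It is in \NEXP{} if the number of registers is fixed. It is in NP if, in addition, the dimension is fixed and numbers are written in unary.
\end{thm}

\begin{thm}\label{thm:lower}
In arity $1$, integer reachability is \TNEXP-hard. This holds even if $\vv v=\vv 0$ and every rule changes at most one counter, by $\pm1$.
\end{thm}

\begin{thm}\label{thm:undec}
In arity $2$, integer reachability is undecidable, already in dimension $3$ with four registers. It is also undecidable in arity $1$ if $\D=\mathbb Q$ and guards may use the order.
\end{thm}

A \emph{register automaton} over the alphabet $\Sigma\times\D$, with $\Sigma$ finite, is defined like a data VASS, except that a rule has no effect. Instead it reads either nothing, or a letter made of a specified element of $\Sigma$ and the value of a specified variable. A word is accepted if it is read along a run from an initial to a final location.

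\begin{cor}\label{cor:parikh}
It is \TNEXP-complete to decide, for two register automata, whether some word accepted by the first is a permutation of some word accepted by the second.
\end{cor}

\begin{proof}
For the upper bound, take dimension $|\Sigma|$. Run the first automaton, counting letters positively, then reset the registers arbitrarily, and run the second one, counting letters negatively. Ask for effect $\vv 0$.

For the lower bound, take an instance from Theorem~\ref{thm:lower}. As $\vv v=\vv0$, only the joint equality pattern of $p$ and $q$ matters, and additional registers can enforce it. Let the first automaton simulate the data VASS, reading $(c,+,\alpha)$ or $(c,-,\alpha)$ whenever coordinate $c$ at $\alpha$ is incremented or decremented. Let the second accept all concatenations of words $(c,+,\alpha)(c,-,\alpha)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}.}\label{sec:upper}

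In this section and the next we fix a data VASS of arity $1$. Let $W\ge1$ bound $\sum_{(\vv a,Y)\in E}\|\vv a\|_\infty$ for all rules, so that a transition changes each counter by at most $W$. Put
\[
c=24\,|L|\,r^3\,W,\qquad B=c^{(3dr)^{r+1}}.
\]
Our core result is the following bound.

\begin{thm}\label{thm:few}
Let $S$ be the set of data values that occur in $p$ or $q$, or at which $\vv v$ is nonzero. If there is a run from $p$ to $q$ with effect $\vv v$, then there is one with at most $2|S|+B^7$ data values.
\end{thm}

Let us first see why this implies Theorem~\ref{thm:upper}. Choose any set $X\supseteq S$ of size $N=3|S|+B^7$. After a renaming that fixes $S$, the run from Theorem~\ref{thm:few} is over $X$. The states and transitions over $X$ form a finite graph labelled with vectors from $\Z^{dN}$. It can be built in time polynomial in $N^r$ and the input size, and integer reachability in it is an NP problem~\cite{HH14}. The number $N^r$ is doubly exponential in general, exponential for fixed $r$, and polynomial for fixed $r$ and $d$ with unary numbers.

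To prove Theorem~\ref{thm:few}, we rearrange a run so that it has few \emph{distinct} transitions. Then two data values never meet, and can be identified. The rearrangement uses the following notion.

\begin{defi}
A run $\rho$ is \emph{reducible} if there are a run $\rho'$ and a cycle $\gamma$, both using only data values of $\rho$, such that:
\begin{enumerate}
\item $\rho'$ has the same first and last state as $\rho$, and $|\rho'|<|\rho|$;
\item $\gamma$ is a cycle at some state of $\rho$, and $|\gamma|\le|\rho|$;
\item $\eff(\rho)=\eff(\rho')+\eff(\gamma)$.
\end{enumerate}
\end{defi}

A run that has a reducible factor is reducible. Note that $\gamma$ need not be a factor of $\rho$, and need not share a state with $\rho'$.

\begin{lem}[Pumping lemma]\label{lem:pump}
Every run of length $B$ is reducible.
\end{lem}

What matters is that $B$ does not depend on the number of data values in the run. We postpone the proof to Section~\ref{sec:pump}. We also need the following result; logarithms are to base $2$.

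\begin{thm}[{\cite[Theorem 1]{ES06}}]\label{thm:ES}
Let $U\subseteq\Z^D$ be a finite set of vectors of infinity norm at most $M$, where $M\ge1$. Every nonnegative integer combination of $U$ is a nonnegative integer combination of at most $2D\log(4DM)$ elements of $U$.
\end{thm}

\begin{lem}\label{lem:sparse}
Let $X\subseteq\D$ have size $N$, and put $m=\lfloor 2dN\log(4dNBW)\rfloor$. If there is a run over $X$ from $p$ to $q$ with effect $\vv v$, then there is one with at most $4mB$ distinct transitions.
\end{lem}

\begin{proof}
A \emph{presentation} consists of a run $\sigma$ over $X$ from $p$ to $q$, and a finite multiset $\mathcal C$ of cycles over $X$, such that:
\begin{itemize}
\item each cycle in $\mathcal C$ has length at most $B$ and is a cycle at a state of $\sigma$;
\item $\eff(\sigma)+\sum_{\gamma\in\mathcal C}\eff(\gamma)=\vv v$.
\end{itemize}
Inserting the cycles into $\sigma$ gives a run with effect $\vv v$. The given run, with $\mathcal C=\emptyset$, is a presentation. Choose a presentation with $|\sigma|$ minimal.

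The effects of cycles over $X$ of length at most $B$ are vectors in $\Z^{dN}$ of norm at most $BW$. By Theorem~\ref{thm:ES} we may assume that $\mathcal C$ contains at most $m$ distinct cycles. For each of them, mark one position of $\sigma$ at which it can be inserted.

We claim that $|\sigma|<(2m+1)B$. Otherwise $\sigma$ has $2m+1$ consecutive factors of length $B$. At least $m+1$ of them, say $\sigma_0,\dots,\sigma_m$, have no marked position in their interior. By Lemma~\ref{lem:pump} each $\sigma_i$ is reducible, with a shorter run $\sigma_i'$ and a cycle $\gamma_i$. Apply Theorem~\ref{thm:ES} again to write
\[
\sum_{\gamma\in\mathcal C}\eff(\gamma)+\sum_{i=0}^m\eff(\gamma_i)
=\sum_{\gamma\in\mathcal C'}\eff(\gamma)+\sum_{i=0}^m n_i\eff(\gamma_i),
\]
where the multiset $\mathcal C'$ uses only cycles from $\mathcal C$, and at most $m$ of the numbers $n_i\in\N$ are nonzero.

Build a new presentation, starting from $\sigma$ and $\mathcal C'$.
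\begin{itemize}
\item If $n_i=0$, replace $\sigma_i$ by $\sigma_i'$.
\item If $n_i\ge1$, keep $\sigma_i$ and add $n_i-1$ copies of $\gamma_i$ to the multiset.
\end{itemize}
In both cases the effect changes by $(n_i-1)\eff(\gamma_i)$, so the total is $\vv v$. All marked positions survive, and copies of $\gamma_i$ are added only when $\sigma_i$ is kept. Hence every cycle is still at a state of the path. Some $n_i$ is zero, so the path became shorter. This contradiction proves the claim.

The resulting run has fewer than $(2m+1)B+mB\le4mB$ distinct transitions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Let $X\supseteq S$ be a smallest set over which there is a run from $p$ to $q$ with effect $\vv v$. Put $N=|X|$, and take the run from Lemma~\ref{lem:sparse}. We may assume $N>2|S|+4$.

Suppose that two different values $\alpha,\beta\in X\setminus S$ never occur in the same transition. Replace $\beta$ by $\alpha$ throughout the run. By (R) the result is a run, and it still leads from $p$ to $q$. Its effect is still $\vv v$, because $\vv v(\alpha)=\vv v(\beta)=\vv 0$. This contradicts the choice of $X$.

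So every pair of values from $X\setminus S$ occurs in some transition. There are at least $N^2/16$ such pairs, and a transition contains at most $2r^2$ pairs. Therefore $N^2/16\le 8r^2mB$. Using $\log y\le2\sqrt y$, we get
\[
N\le256\,r^2dB\log(4dNBW)\le1024\,r^2dB\sqrt{dNBW}.
\]
Thus $N\le2^{20}r^4W\,d^3B^3$. Since $2^{20}r^4W\le c^8\le B$ and $d\le B$, we obtain $N\le B^7$.
\end{proof}

\section{Proof of Lemma~\ref{lem:pump}.}\label{sec:pump}

We look for two positions of a run at which the contents of the registers can be exchanged. The next lemma ensures that the exchange creates no clashes.

\begin{lem}\label{lem:pair}
Let $a\ge1$, and let $I$ be a finite index set with $|I|\ge2(4ra)^r$. For $s\in I$, let $\bar\alpha_s\in\D^r$ and let $A_s\subseteq\D$ have size at most $a$. Then there are distinct $s,t\in I$ such that, for every $i\le r$,
\begin{equation}\label{eq:compat}
\bar\alpha_s[i]=\bar\alpha_t[i]
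\qquad\text{or}\qquad
\bigl(\bar\alpha_s[i]\notin A_t\ \text{ and }\ \bar\alpha_t[i]\notin A_s\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $e=4ra$. Choose a maximal set $J\subseteq\{1,\dots,r\}$ for which there is $I'\subseteq I$, of size at least $2e^{r-|J|}$, such that the tuples $\bar\alpha_s$ with $s\in I'$ agree on $J$. The empty set qualifies, so $J$ exists. If $|J|=r$, any two elements of $I'$ will do.

Otherwise, by maximality, for each $i\notin J$ every data value equals $\bar\alpha_s[i]$ for fewer than $|I'|/e$ indices $s\in I'$. Call $(s,t)\in I'\times I'$ \emph{bad} if $\bar\alpha_s[i]\in A_t$ for some $i\notin J$. For each $t$ there are fewer than $ra|I'|/e=|I'|/4$ bad pairs $(s,t)$. So there are fewer than $|I'|^2/4\le\binom{|I'|}{2}$ bad pairs in total. Hence for some $s\ne t$ neither $(s,t)$ nor $(t,s)$ is bad.
\end{proof}

Call a data value \emph{permanent} in a run if it occurs in every state of the run. Define $b_{r+1}=1$, and for $j=r,\dots,0$ put
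\[
b_j=b\cdot 2(8r^2b)^r\cdot|L|\,r^r(2bW+1)^{dr},\qquad\text{where } b=b_{j+1}.
\]
Then $b_j\le c^{2dr}b^{3dr}$, and so $cb_j\le(cb_{j+1})^{3dr}$. It follows that $b_0\le B$. Thus Lemma~\ref{lem:pump} is a consequence of the case $j=0$ of the next lemma.

\begin{lem}
For $0\le j\le r+1$, every run of length $b_j$ with at least $j$ permanent values is reducible.
\end{lem}

\begin{proof}
We use downward induction on $j$. The case $j=r+1$ is vacuous. Let $j\le r$ and $b=b_{j+1}$. Suppose that $\rho$ is an irreducible run of length $b_j$, and that its set $F$ of permanent values has size at least $j$.

\para{Blocks}
Cut $\rho$ into consecutive blocks $\rho_1,\rho_2,\dots$ of length $b$. Each block is irreducible, so by induction it has at most $j$ permanent values. Hence the permanent values of each block are exactly those in $F$.

Let $p_s=(\ell_s,\bar\alpha_s)$ be the first state of $\rho_s$. Let $A_s$ be the set of data values of $\rho_s$, so that $F\subseteq A_s$ and $|A_s|\le r(b+1)\le2rb$.

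Consider a value $\alpha\notin F$ that occurs in $p_s$. Some state of $\rho_s$ does not contain $\alpha$. The \emph{stretch} of $\alpha$ in $\rho_s$ consists of the states before the first such state, together with the transitions that leave them. The last state of $\rho_s$ is in no stretch. Let $h_s(\alpha)\in\Z^d$ be the total effect at $\alpha$ of the transitions in the stretch. For $\alpha\in F$ put $h_s(\alpha)=\vv 0$.

The \emph{profile} of $\rho_s$ consists of $\ell_s$, the equality pattern of $\bar\alpha_s$, and the tuple $(h_s(\bar\alpha_s[i]))_{i\le r}$. There are at most $|L|\,r^r(2bW+1)^{dr}$ profiles, so at least $2(8r^2b)^r$ blocks have the same one. Lemma~\ref{lem:pair}, with $a=2rb$, gives $s<t$ such that $\rho_s$ and $\rho_t$ have the same profile and satisfy~\eqref{eq:compat}.

\para{The exchange}
The assignment $f(\bar\alpha_s[i])=\bar\alpha_t[i]$ is a well-defined bijection from the values of $p_s$ to the values of $p_t$. Call $\alpha$ \emph{moved} if $f(\alpha)\ne\alpha$. By~\eqref{eq:compat}, a moved value satisfies
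\[
\alpha\notin A_t\qquad\text{and}\qquad f(\alpha)\notin A_s .
\]
In particular, neither $\alpha$ nor $f(\alpha)$ is in $F$, so both have stretches.

Write $\rho=\lambda\mu\kappa$, where $\mu$ begins with the block $\rho_s$ and $\kappa$ begins with the block $\rho_t$. Obtain $\mu'$ from $\mu$ by replacing, simultaneously, every moved $\alpha$ by $f(\alpha)$ throughout the stretch of $\alpha$ in $\rho_s$. Later occurrences of $\alpha$ are left alone.

The new names are pairwise different and lie outside $A_s$. So each transition is renamed injectively, and remains a transition by (R). Consecutive transitions still match, because the state that follows the stretch of $\alpha$ does not contain $\alpha$. The first state becomes $p_t$, and the last state $p_t$ is unchanged. Thus $\mu'$ is a cycle at $p_t$, and
\[
\eff(\mu')=\eff(\mu)+\sum_{\alpha\text{ moved}}\bigl(h_s(\alpha)\cdot[f(\alpha)]-h_s(\alpha)\cdot[\alpha]\bigr).
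\]

In the same way, obtain $\kappa'$ from $\kappa$ by replacing $f(\alpha)$ by $\alpha$ throughout the stretch of $f(\alpha)$ in $\rho_t$, for every moved $\alpha$. This is a run from $p_s$ to the last state of $\rho$, and
\[
\eff(\kappa')=\eff(\kappa)+\sum_{\alpha\text{ moved}}\bigl(h_t(f(\alpha))\cdot[\alpha]-h_t(f(\alpha))\cdot[f(\alpha)]\bigr).
\]

The profiles agree, so $h_s(\alpha)=h_t(f(\alpha))$ and the two corrections cancel. Therefore $\eff(\rho)=\eff(\lambda\kappa')+\eff(\mu')$. The run $\lambda\kappa'$ and the cycle $\mu'$ show that $\rho$ is reducible, a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:upper} is complete.

\section{Forcing distinct data values.}\label{sec:gadget}

For the lower bound it is convenient to allow bounded numeric variables, which we eliminate in Section~\ref{sec:lower}.

\para{Programs}
A \emph{program} is a data VASS of arity $1$, with an initial and a final location, extended with two kinds of variables.
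\begin{itemize}
\item \emph{Flags} are Boolean. Ordinary rules may test and set them.
\item \emph{Numeric variables} are accessed only by \emph{numeric rules}. Such a rule has zero effect, and performs either the assignment $n:={?}$ of an arbitrary value, or one of the tests
\[
n=0,\qquad n=\mathrm{max},\qquad n'=n+1,\qquad n=n',\qquad n\ne n'.
\]
\end{itemize}
Our rules mention only a bounded number of variables and registers, leave the others unchanged, and change at most one counter, by $\pm1$. The \emph{size} of a program is the total number of its locations, rules, variables, registers and coordinates.

The semantics depends on a number $N\ge2$, the \emph{range}. Numeric variables take values in $\{0,\dots,N-1\}$, and $\mathrm{max}$ stands for $N-1$. The program \emph{accepts with range $N$} if some run with effect $\vv 0$ leads from the initial to the final location. The initial contents of all variables and registers are arbitrary.

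With these instructions one can copy, reset, increment and compare numeric variables. A number bounded by a fixed power of $N$ is stored as a fixed number of digits in base $N$, and arithmetic on such numbers reduces to counting. We use these constructions freely. Each is a fragment of constant size that does not depend on $N$.

\para{The gadget}
For $i\in\N$ let
\[
\vv u_i=(1,i,i^2).
\]
For every $a$ there is a linear form on $\Z^3$ that maps each $\vv u_i$ to $(i-a)^2$. The first coordinate is a linear form that maps each $\vv u_i$ to $1$.

Fix a constant $g\ge1$, and call $0,\dots,g-1$ \emph{labels}. Put $K=N^2$. The gadget uses two blocks $\mathsf A$ and $\mathsf B$ of three coordinates each, and two registers $x,y$. Its first part is the following procedure.

\begin{tabbing}
\qquad\=\quad\=\quad\=\quad\=\quad\=\kill
\>\textsc{Setup}:\\
\>\textbf{for} $j=0,\dots,K-1$:\\
\>\>choose a data value $x$ and a label $\theta$\\
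\>\>\textbf{repeat} one or more times:\qquad$(*)$\\
\>\>\>optionally, add $\vv u_j$ at $x$ in block $\mathsf A$\\
\>\>\>\textbf{for} $i=0,\dots,j-1$:\\
\>\>\>\>choose a data value $y\ne x$, and subtract $K^2\vv u_i$ at $y$ in block $\mathsf A$\\
\>\>\textbf{repeat} zero or more times: add $\vv u_{gj+\theta}$ at $x$ in block $\mathsf B$
\end{tabbing}

The second part is the procedure $\textsc{Query}(\beta,i,\theta)$, where $\beta$ is the content of a register, $i<K$, and $\theta$ is a label. It subtracts $\vv u_{gi+\theta}$ at $\beta$ in block $\mathsf B$.

Each of these vectors is added or subtracted one unit at a time, by nested counting loops. So both procedures have constant size.

Let $\xi_j$ and $\theta_j$ be the data value and the label chosen for $j$ in an execution of \textsc{Setup}. A query $(\beta,i,\theta)$ is \emph{correct} if $\beta=\xi_i$ and $\theta=\theta_i$.

\begin{lem}\label{lem:gadget}
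\leavevmode
\begin{enumerate}
\item Suppose that one execution of \textsc{Setup} and finitely many queries have total effect zero. Then $\xi_0,\dots,\xi_{K-1}$ are pairwise different, and all the queries are correct.
\item Given pairwise different $\xi_0,\dots,\xi_{K-1}$, any labels $\theta_0,\dots,\theta_{K-1}$, and a finite multiset of correct queries, there is an execution of \textsc{Setup} that chooses these values and labels and cancels the effect of the queries.
\end{enumerate}
\end{lem}

\begin{proof}
We start with Point 1. Suppose that there is a repetition, and let $j$ be least such that $\xi_j=\xi_i$ for some $i<j$. Call a pass through the loop $(*)$ \emph{late} if it is made for an index $k\ge j$. Let $T\ge1$ be the number of late passes.

For each data value $\beta$ we choose a linear form $\psi_\beta$ on $\Z^3$ such that, for all $\tau$,
\[
\psi_\beta(\vv u_\tau)=
\begin{cases}
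(\tau-a)^2&\text{if }\beta=\xi_a\text{ with }a<j,\\
1&\text{if }\beta\notin\{\xi_0,\dots,\xi_{j-1}\}.
\end{cases}
\]
This is unambiguous, because $\xi_0,\dots,\xi_{j-1}$ are pairwise different. For $\tau<K$ we have $0\le\psi_\beta(\vv u_\tau)\le(K-1)^2$. Moreover, $\psi_\beta(\vv u_\tau)=0$ exactly when $\tau<j$ and $\beta=\xi_\tau$.

Define the \emph{weight} of adding or subtracting a vector $\vv w$ at $\beta$ in block $\mathsf A$ as $\psi_\beta(\vv w)$. The effect on block $\mathsf A$ is zero at every $\beta$. So the additions and the subtractions have the same total weight. We estimate both.
\begin{itemize}
\item An addition in a pass that is not late has weight $0$. A late pass contains at most one addition, of weight at most $(K-1)^2$. So the additions weigh less than $K^2T$.
\item All subtractions have nonnegative weight, and every late pass contains one of weight at least $K^2$. Indeed, a pass for $k>j$ subtracts $K^2\vv u_j$. A pass for $k=j$ subtracts $K^2\vv u_i$ at a value different from $\xi_j=\xi_i$. So the subtractions weigh at least $K^2T$.
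\end{itemize}
This is a contradiction, so the values $\xi_j$ are pairwise different.

Now consider block $\mathsf B$. At a value that is none of the $\xi_j$, nothing is added. By the first coordinate, no query is made there. At $\xi_j$, only copies of $\vv u_a$ with $a=gj+\theta_j$ are added. Applying the form $\vv u_\tau\mapsto(\tau-a)^2$ shows that every query $(\xi_j,i,\theta)$ has $gi+\theta=a$. Hence $i=j$ and $\theta=\theta_j$.

For Point 2, always choose $y=\xi_i$ in the inner loop. Make $t_j$ passes for the index $j$, where $t_{K-1}=1$ and $t_i=K^2\sum_{j>i}t_j$ for $i<K-1$. Perform the optional addition in every pass except the one for $K-1$. This cancels block $\mathsf A$. In block $\mathsf B$, add at $\xi_j$ one vector for each query made there.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}.}\label{sec:lower}

We use the gadget in two ways. First, the labels give a table that is guessed once and can be read many times. Second, the data values $\xi_i$ stand for numbers, so that a register can replace a numeric variable.

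A \emph{tiling system} consists of a finite set $\Theta$ of tiles and two relations $H,V\subseteq\Theta^2$. A tiling of the $N\times N$ torus is a map $\Z_N\times\Z_N\to\Theta$ in which horizontally and vertically adjacent tiles are related by $H$ and $V$, respectively. There is a fixed tiling system for which the following problem is \TNEXP-complete~\cite[Section 6.1]{BGG97}: given $w\in\Theta^n$, is there a tiling of the torus with $N=2^{2^n}$ whose first row starts with $w$?

\begin{lem}\label{lem:tiling}
Given $w\in\Theta^n$, one can build in polynomial time a program of size $O(n)$ that accepts with range $N=2^{2^n}$ if, and only if, such a tiling exists.
\end{lem}

\begin{proof}
Take the tiles as labels, and identify the $K=N^2$ cells with the numbers below $K$. The program first runs \textsc{Setup}. To \emph{read} a cell $i$, it guesses a data value $\beta$ and a tile $\theta$, and calls $\textsc{Query}(\beta,i,\theta)$. It loops over all cells, reads each cell together with its right and upper neighbour, and checks $H$ and $V$. Finally, it reads the first $n$ cells of the first row and compares them with $w$.

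By Lemma~\ref{lem:gadget}(1), in an accepting run every reading of a cell $i$ returns $\theta_i$. So $i\mapsto\theta_i$ is a tiling as required. Conversely, a tiling yields an accepting run by Lemma~\ref{lem:gadget}(2).
\end{proof}

Let $\operatorname{num}(P)$ be the number of numeric rules and numeric variables of a program $P$.

\begin{lem}\label{lem:root}
There is a constant $C$ such that every program $P$ can be transformed, in polynomial time, into a program $P'$ with the following properties.
\begin{enumerate}
\item For every $N\ge2$, $P$ accepts with range $N^2$ if, and only if, $P'$ accepts with range $N$.
\item $\operatorname{num}(P')\le C$, and the size of $P'$ exceeds that of $P$ by at most $C(\operatorname{num}(P)+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Prefix $P$ with $n:={?}$ for each of its numeric variables; this does not change acceptance. The program $P'$ runs \textsc{Setup} with $g=1$, on six new coordinates and with new registers and variables. It then simulates $P$. As there is only one label, we omit it from queries.

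Each numeric variable $n$ of $P$ is replaced by a new register $\hat n$, which is meant to hold $\xi_i$ when $n$ has value $i$. The ordinary rules of $P$ are kept. The tests $n=n'$ and $n\ne n'$ become the same tests on registers. The other four instructions are simulated as follows, where $K=N^2$.
\begin{center}
\begin{tabular}{l|l}
$n:={?}$ & choose any value for $\hat n$ and any $i<K$; $\textsc{Query}(\hat n,i)$\\
$n=0$ & $\textsc{Query}(\hat n,0)$\\
$n=\mathrm{max}$ & $\textsc{Query}(\hat n,K-1)$\\
$n'=n+1$ & choose $i<K-1$; $\textsc{Query}(\hat n,i)$; $\textsc{Query}(\hat n',i+1)$
\end{tabular}
\end{center}

We do not copy this code for every instruction. Instead, $P'$ has four subroutines, which work on two new argument registers. Each call site has its own new flag, which is lowered at the start of $P'$. A call copies the arguments, raises its flag and jumps to the subroutine. On exit, a rule tests and lowers that flag, copies the result back if there is one, and resumes the simulation.

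A call therefore costs a constant number of ordinary rules. The numeric rules of $P'$ occur only in \textsc{Setup} and in the four subroutines. This gives Point 2.

Consider an accepting run of $P'$. By Lemma~\ref{lem:gadget}(1), the values $\xi_i$ are pairwise different and all queries are correct. So, once initialised, each $\hat n$ holds $\xi_i$ for a unique $i$, and every simulated test is true of these indices. Reading the indices as the values of the numeric variables gives a run of $P$ with range $K$. Its effect is the effect of $P'$ on the old coordinates, which is zero.

Conversely, take an accepting run of $P$ and any pairwise different values $\xi_i$. Simulate the run using correct queries, and choose the execution of \textsc{Setup} by Lemma~\ref{lem:gadget}(2). This is an accepting run of $P'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the program from Lemma~\ref{lem:tiling}, and apply Lemma~\ref{lem:root} $n$ times. The first application adds $O(n)$ to the size, and each later one adds at most $C(C+1)$. We obtain a program of size $O(n)$ that accepts with range $2$ if, and only if, the tiling exists.

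With range $2$, numeric variables are flags. To remove the flags, reserve two registers that receive different values at the start and never change. Represent each flag by a register that holds one of these two values. Finally, add a new first and a new last rule with guard \emph{true}. Let $p$ and $q$ be any states in the two new locations, and let $\vv v=\vv 0$.
\end{proof}

Every accepting run of the resulting data VASS contains at least $2^{2^{n+1}}$ different data values. Thus the bound in Theorem~\ref{thm:few} has to be doubly exponential.

\section{Proof of Theorem~\ref{thm:undec}.}\label{sec:undec}

In arity $2$, one can force an unbounded sequence of data values to have no repetitions. We use the following observation.

\begin{lem}\label{lem:path}
Let $\zeta_0,\dots,\zeta_m$ be data values such that $\zeta_j\notin\{\zeta_0,\zeta_{j-1}\}$ for $j\ge1$. Let $\Gamma$ be the undirected graph with edges $\{\zeta_{j-1},\zeta_j\}$. Suppose that for every $j\ge1$ there is a walk in $\Gamma$ from $\zeta_0$ to $\zeta_{j-1}$ that avoids $\zeta_j$. Then the values are pairwise different.
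\end{lem}

\begin{proof}
We show by induction on $i$ that $\zeta_i$ occurs only once in the sequence. For $i=0$ this is assumed. Let $i\ge1$, suppose the claim holds for $\zeta_0,\dots,\zeta_{i-1}$, and put $Z=\{\zeta_0,\dots,\zeta_{i-1}\}$. Then $\zeta_i$ is the only neighbour of $Z$ outside $Z$.

If $\zeta_j=\zeta_i$ for some $j>i$, then $\zeta_{j-1}\notin Z$. So every walk from $\zeta_0$ to $\zeta_{j-1}$ visits $\zeta_i=\zeta_j$, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
It is undecidable whether a given two-counter machine has a halting computation that starts and ends with both counters equal to zero~\cite{Min67}. We build a data VASS of arity $2$ with coordinates $0,1,2$. Its location stores the current instruction of the machine.

A run chooses a value $\zeta_0$ and then performs rounds $j=1,\dots,m$. During round $j$, three registers hold $\zeta_0$, $\zeta_{j-1}$ and $\zeta_j$. The fourth register is called $w$. The round consists of the following steps.
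\begin{enumerate}
\item Choose $\zeta_j\notin\{\zeta_0,\zeta_{j-1}\}$.
\item Any number of times, add $1$ at $\{\zeta_{j-1},\zeta_j\}$ in coordinate $0$.
\item Set $w:=\zeta_0$. While $w\ne\zeta_{j-1}$, choose $w'\notin\{w,\zeta_j\}$, subtract $1$ at $\{w,w'\}$ in coordinate $0$, and set $w:=w'$.
\item If $j\ge2$, simulate one instruction. For each $i\in\{1,2\}$ there is a loop that subtracts $1$ at $\{\zeta_0,\zeta_{j-1}\}$ and adds $1$ at $\{\zeta_0,\zeta_j\}$, both in coordinate $i$. For an increment of counter $i$, one more unit is added at $\{\zeta_0,\zeta_j\}$. For a decrement, one more unit is subtracted at $\{\zeta_0,\zeta_{j-1}\}$. For a zero test of counter $i$, the loop for $i$ is omitted.
\end{enumerate}
The run may end when the machine has halted. As before, a first and a last rule with guard \emph{true} give fixed states $p$ and $q$, and we ask for effect $\vv 0$.

Consider a run with effect $\vv 0$. In coordinate $0$, every pair from which something is subtracted is an edge of $\Gamma$. So Step 3 provides the walks required by Lemma~\ref{lem:path}, and the values $\zeta_j$ are pairwise different.

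It follows that in coordinate $i\in\{1,2\}$ the pair $\{\zeta_0,\zeta_j\}$ receives additions only in round $j$, and subtractions only in round $j+1$. Both amounts are equal to the same number $n_{i,j}\in\N$, and $n_{i,1}=n_{i,m}=0$. By Step 4, the pairs $(n_{1,j},n_{2,j})$ are the successive counter values of a halting computation.

Conversely, given such a computation, choose pairwise different $\zeta_j$. In Step 3 walk along $\zeta_0,\zeta_1,\dots,\zeta_{j-1}$. In Step 2 add to each edge as much as will be subtracted from it. In Step 4 follow the counter values. This run has effect $\vv 0$.

For ordered data, require $\zeta_{j-1}<\zeta_j$ in Step 1. Then the values are different without Steps 2 and 3, which we drop. In Step 4 store the counters at $\zeta_j$ instead of $\{\zeta_0,\zeta_j\}$. The same argument applies, in arity $1$.
\end{proof}

\section{Conclusions and future work.}\label{sec:concl}

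Integer reachability in data VASS is \TNEXP-complete for single unordered data values, and undecidable for pairs and for ordered values. The upper bound rests on a comparison of two quantities. A run on $N$ data values has $dN$ counters, so it needs only about $N\log N$ distinct transitions, up to a factor that depends on the system alone. To keep all the values apart it would need about $N^2$. In arity $2$ the number of counters is itself quadratic in $N$, so this comparison gives nothing.

We leave two problems open. The first is the exact complexity for a small fixed number of registers, since the hard instances in Section~\ref{sec:lower} use linearly many. The second is the analogue of Corollary~\ref{cor:parikh} for context-free grammars with data. The proof of Lemma~\ref{lem:pump} does not carry over directly to derivation trees, because a data value that soon disappears from one branch may survive for a long time in another.

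\begin{thebibliography}{HJLP21}

\bibitem[Beh46]{Beh46} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Nat. Acad. Sci. USA}, 32(12):331--332, 1946.

\bibitem[BGG97]{BGG97} E.~B\"orger, E.~Gr\"adel, and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem[Dan26]{Dan26} Y.~Danieli. Star complexity of Parikh images of languages over infinite alphabets. arXiv:2605.09435, 2026.

\bibitem[DL09]{DL09} S.~Demri and R.~Lazi\'c. LTL with the freeze quantifier and register automata. \emph{ACM Trans. Comput. Log.}, 10(3), 2009.

\bibitem[ES06]{ES06} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.}, 34(5):564--568, 2006.

\bibitem[GKL26]{GKL26} R.~Guttenberg, \L.~Kami\'nski, and S.~Lasota. Integer reachability in data VASS. arXiv:2610.23725, 2026.

\bibitem[HH14]{HH14} C.~Haase and S.~Halfon. Integer vector addition systems with states. In \emph{Reachability Problems}, 2014.

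\bibitem[HJLP21]{HJLP21} P.~Hofman, M.~Juzepczuk, S.~Lasota, and M.~Pattathurajan. Parikh's theorem for infinite alphabets. In \emph{LICS}, 2021.

\bibitem[HL18]{HL18} P.~Hofman and S.~Lasota. Linear equations with ordered data. In \emph{CONCUR}, 2018.

\bibitem[HLT17]{HLT17} P.~Hofman, J.~Leroux, and P.~Totzke. Linear combinations of unordered data vectors. In \emph{LICS}, 2017.

\bibitem[HR22]{HR22} P.~Hofman and J.~R\'o\.zycki. Linear equations for unordered data vectors in $[\D]^k\to\Z^d$. \emph{Log. Methods Comput. Sci.}, 18(4):11, 2022.

\bibitem[KL24]{KL24} \L.~Kami\'nski and S.~Lasota. Bi-reachability in Petri nets with data. In \emph{CONCUR}, 2024. arXiv:2405.16176.

\bibitem[KT10]{KT10} E.~Kopczy\'nski and A.~W. To. Parikh images of grammars: complexity and applications. In \emph{LICS}, 2010.

\bibitem[Las16]{Las16} S.~Lasota. Decidability border for Petri nets with data: WQO dichotomy conjecture. In \emph{Petri Nets}, 2016.

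\bibitem[Lip76]{Lip76} R.~J. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.

\bibitem[Min67]{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\end{thebibliography}

\end{document}
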